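\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title[Ancient solutions of Hardy-H\'enon parabolic equations]
{Liouville-type theorems for ancient solutions of Hardy-H\'enon parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $u_t-\Delta u=|x|^au^p$ in $\R^N\times(-\infty,0)$, with no assumption of boundedness, growth or symmetry. We prove that all of them vanish if and only if $a>0$ and $(N-2)p<N+2+2a$. This conclusion was previously known for solutions defined for all $t\in\R$. For $a<0$ and subcritical $p$, we show that all nontrivial ancient solutions increase in time. They are the time translates of a single radial self-similar solution when $|a|(p+1)/(p-1)$ is large, whereas nonradial ones exist when this number is small. An application to blow-up profiles is given.
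\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the equation
\begin{equation}\label{eq}
u_t-\Delta u=|x|^au^p,\qquad (x,t)\in\Omega\times I,
\end{equation}
where $\Omega\subset\R^N$ is a domain, $I$ is an open interval, $N\ge1$, $p>1$ and $a>-\min\{2,N\}$.

By a \emph{solution} we always mean a nonnegative continuous function satisfying \eqref{eq} in the sense of distributions. It is classical for $x\ne0$, and everywhere if $a\ge0$. These are the nonnegative solutions considered by Phan \cite{Ph13}; their regularity at the origin is described in the Appendix. A solution in $\R^N\times\R$ is called \emph{entire}, and a solution in $\R^N\times(-\infty,0)$ is called \emph{ancient}. When $N=1$, radial means even.

We shall use the exponents
\[
p_S(a):=\begin{cases}\frac{N+2+2a}{N-2}&\text{if }N\ge3,\\ \infty&\text{if }N\le2,\end{cases}
\qquad \beta:=\frac{2+a}{2(p-1)},\qquad \gamma:=4\beta+2-N,
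\]
and $\nu:=|a|/(p-1)$. The equation is invariant under $u\mapsto R^{2\beta}u(Rx,R^2t)$, and
\[
p<p_S(a)\iff\gamma>0\iff \frac{N-2}2<\frac{N+a}{p+1}.
\]

\subsection{Liouville-type theorems}
Phan \cite{Ph13} proved that bounded entire solutions vanish if $p<p_S(a)$ and either $(N-1)^2p<N(N+2)$ or the solution is radial. He conjectured that $p<p_S(a)$ suffices. This is now a theorem, and for $a=0$ even the ancient solutions are known.

\medskip
\noindent{\bf Theorem A.} {\it If $p<p_S(a)$, then every entire solution of \eqref{eq} is zero.}

\medskip
\noindent{\bf Theorem B.} {\it If $a=0$ and $p<p_S(0)$, then the nontrivial ancient solutions of \eqref{eq} are the functions $((p-1)(T-t))^{-1/(p-1)}$, $T\ge0$.}

\medskip
Theorem A is due to Quittner \cite{Qu21} for $a=0$, and to Guo, Wang and Yuan \cite{GWY} for $a\ge0$ and $N\ge3$; see \cite{Ph13,Ph17} for $N\le2$. The case $a<0$ is obtained by inserting Quittner's theorem into the arguments of \cite{Ph13}. Theorem B was proved by Merle and Zaag \cite{MZ} under a type I bound, which holds automatically by \cite{PQSb,Qu21}.

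For $a\ne0$ we know of no counterpart of Theorem B. The closest work is that of Filippas and Tertikas \cite{FT} on self-similar solutions $(-t)^{-\beta}w(x/\sqrt{-t})$, where
\begin{equation}\label{prof}
\Delta w-\tfrac12y\cdot\nabla w-\beta w+|y|^aw^p=0,\qquad y\in\R^N.
\end{equation}
We call any positive continuous distributional solution of \eqref{prof} a \emph{profile}. They showed that, in the subcritical range, bounded radial profiles exist for $a<0$ and do not exist for $a>0$.

Our first result determines all parameters for which ancient solutions are trivial.

\begin{theorem}\label{th1}
Let $a>0$ and $1<p<p_S(a)$. Then every ancient solution of \eqref{eq} is zero. For all other values of $a$ and $p$, there is a positive bounded ancient solution.
\end{theorem}

For $a<0$, the natural analogue of Theorem B would say that all nontrivial ancient solutions are time translates of one self-similar solution. Whether this is true depends on the size of $|a|$ relative to $\frac{p-1}{p+1}$.

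\begin{theorem}\label{th2}
Let $a<0$ and $1<p<p_S(a)$.

\smallskip\noindent
(i) Every nontrivial ancient solution of \eqref{eq} satisfies $u_t>0$.

\smallskip\noindent
(ii) There is a constant $C_N$, depending only on $N$, with the following property. If
\begin{equation}\label{large}
|a|\ge C_N\,\frac{p-1}{p+1},
\end{equation}
then there is exactly one profile $W$, it is radially decreasing, and the nontrivial ancient solutions of \eqref{eq} are precisely
\[
U_T(x,t):=(T-t)^{-\beta}W\Bigl(\frac{x}{\sqrt{T-t}}\Bigr),\qquad T\ge0.
\]

\smallskip\noindent
(iii) If
\begin{equation}\label{small}
|a|\le\frac N{12}\,\frac{p-1}{p+1},
\end{equation}
then \eqref{eq} has a positive bounded ancient solution which is neither radial nor a time translate of a self-similar solution.
\end{theorem}

The proofs go through three stages:
\begin{enumerate}
\item The estimates of Theorem \ref{th3} below show that every ancient solution has bounded energy in the similarity variables of Giga and Kohn \cite{GK}.
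\item For $a>0$, a time-dependent form of their Pohozaev identity bounds the energy by its own rate of dissipation, and this forces it to vanish.
\item For $a<0$, the solution approaches the set of profiles as $t\to-\infty$. We prove that every self-similar solution $U$, radial or not, increases in time and that $U^{1-p}$ is concave in time. This gives the spectral information needed to conclude.
\end{enumerate}

\begin{remark}{\rm
(a) Theorem \ref{th1} contains Theorem A for $a>0$ and shows that existence for large positive times is not needed there. It includes the range $p_S(0)\le p<p_S(a)$, where the equation is supercritical near every point $x\ne0$ and the usual rescaling argument gives no pointwise bound.

(b) By (iii), condition \eqref{large} is optimal up to the value of $C_N$. If $N\ge3$ and $a$ is close to $-2$, then \eqref{large} holds for every $p<p_S(a)$.

(c) We do not determine the exact threshold between (ii) and (iii), nor do we classify the nonradial solutions in case (iii).}
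\end{remark}

\subsection{Energy and singularity estimates}
For a solution $u$ we write
\[
\cE:=\frac12|\nabla u|^2-\frac{|x|^au^{p+1}}{p+1},\qquad \cM:=|\nabla u|^2+|x|^au^{p+1}.
\]
The following local estimates replace all assumptions at infinity.

\begin{theorem}\label{th3}
Let $p<p_S(a)$. There are constants $C,n\ge1$ and $L\ge4$, depending only on $N,p,a$, such that the following holds.

\smallskip\noindent
(i) Every solution in $B_1\times(-L,0)$ satisfies
\[
\int_{-1}^0\int_{B_{1/2}}|t|^{2n}\bigl(u_t^2+\cM+u^2\bigr)\,dx\,dt\le C.
\]
(ii) If $a<0$, every solution in $B_R\times(-R^2,0)$ satisfies
\[
u(x,t)\le C\bigl(|t|^{-\beta}+|x|^{\nu}|t|^{-1/(p-1)}\bigr),\qquad |x|<R/2,\quad -R^2/2<t<0.
\]
\end{theorem}

\begin{remark}{\rm
Assertion (i) is a version, up to the final time, of the energy estimate proved in \cite{GWY} for entire solutions. It rests on the comparison of pairs of level intervals introduced in \cite{OAI}, and on the use of a resolvent kernel as in \cite{GWY}. We give a complete proof, in which a test function with expanding support, in the spirit of Brakke \cite{Br}, replaces the iteration of \cite{GWY}. Assertion (ii) follows by the doubling method of \cite{PQSa,PQSb,Ph13}.}
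\end{remark}

\subsection{Blow-up profiles}
The classification describes the behaviour of an arbitrary solution at the singular point of the weight. No symmetry and no boundary condition are required.

\begin{theorem}\label{th4}
Assume $a<0$, $p<p_S(a)$ and \eqref{large}, and let $u$ be a solution in $B_R\times(0,T)$, $T<\infty$. Then, as $t\to T$, the function $(T-t)^\beta u(y\sqrt{T-t},t)$ converges locally uniformly in $\R^N$, either to $W$ or to $0$.
\end{theorem}

For $a>0$, blow-up at the origin is studied by other methods in \cite{GS,HS}, where further references can be found.

Section 2 is devoted to Theorem \ref{th3} and Section 3 to Theorem \ref{th1}. Section 4 deals with the profiles for $a<0$, and Theorems \ref{th2} and \ref{th4} are proved in Section 5.

\section{Energy and singularity estimates}
Fix $0\le\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$. Let $G$ be the kernel of $(1-\Delta)^{-1}$ in $\R^N$. It is positive and radially decreasing, $\int G=1$ and $\nabla G\in L^1$. The sign of $u$ enters through the next lemma, which holds for every $p>1$.

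\begin{lemma}\label{stress}
Let $0<b\in C^1(\overline B_1)$ satisfy $|\nabla b|\le b$, let $0\le u\in C^2(\overline B_1)$, and put
\[
h=\Delta u+bu^p,\qquad I=\int_{B_1}(|\nabla u|^2+bu^{p+1}),\qquad J=\int_{B_1}(u^2+h^2).
\]
There are $C,K\ge1$, depending only on $N,p$, such that for all $\omega_0\in S^{N-1}$ and $\eps\in(0,1)$,
\[
\int\chi^2\Bigl((\omega_0\cdot\nabla u)^2-\frac12|\nabla u|^2+\frac{bu^{p+1}}{p+1}\Bigr)\le C\eps I+C\eps^{-K}J.
\]
\end{lemma}

\begin{proof}
Replacing $(u,b)$ by $(\lambda u,\lambda^{1-p}b)$, we may assume $b(0)=1$. We write $\mathcal R$ for any quantity of the form $C\eps I+C\eps^{-K}J$, where $C$ and $K$ may increase from line to line. Set
\[
v=\chi u,\qquad f=\chi bu^p,\qquad P=G*f,\qquad z=P-v.
\]
Then $(1-\Delta)z=\chi(h-u)+2\,{\rm div}(u\nabla\chi)-u\Delta\chi$ and $\int f=\int(\chi h-u\Delta\chi)$. Hence
\begin{equation}\label{basic}
\|z\|_{H^1}^2+\|P\|_2^2+\|f\|_1^2+\|P+v\|_1^2\le CJ,\qquad \|z\|_{H^2}^2+\|P\|_{H^1}^2\le C(I+J).
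\end{equation}
Moreover $v=\sigma f^{1/p}$, where $\sigma=\chi^{1-1/p}b^{-1/p}$ is extended by zero. With $\ell=\eps^{p/(p-1)}$, we have $|\sigma(x)-\sigma(y)|\le C\eps$ whenever $|x-y|\le\ell$.

{\it Step 1. Choice of a direction.} Let $\omega\in S^{N-1}$ and $s>0$. On each line parallel to $\omega$, the components of $\{f>s\}$ are bounded open intervals. Call such an interval \emph{short} if its length is at most $\ell$. Let $f_1(x)$ be the measure of the set of levels $s$ for which $x$ lies in a short interval, and let $f_2=f-f_1\ge0$. (The endpoints are semicontinuous in $(x,s)$, so all quantities below are measurable.) If $x$ lies in an interval of level $s$ which is not short, then $f>s$ on one of the two segments $[x,x\pm\ell\omega/2]$. Therefore
\[
f_2(x)\le\frac4\ell\int_{\ell/4<|\tau|<\ell/2}f(x+\tau\omega)\,d\tau .
\]
The integral of the right-hand side over $\omega\in S^{N-1}$ is at most $C\ell^{-N}\|f\|_1$. By \eqref{basic} we can thus choose $\omega$ with $|\omega-\omega_0|\le\eps$ and
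\begin{equation}\label{long}
\int f_2(P+v)\le C\eps^{1-N}\ell^{-N}J\le C\eps^{-K}J.
\end{equation}
Take coordinates $x=(x_1,x')$ with $\omega=e_1$, and let $P_i=G*f_i$, so that $0\le P_i\le P$. We have $\|P_2\|_{H^1}^2=\int f_2P_2\le C\eps^{-K}J$. Hence $\|\chi\nabla u-\nabla P_1\|_2^2\le C\eps^{-K}J$, and
\begin{align}
\int\chi^2\Bigl((\omega_0\cdot\nabla u)^2-\frac12|\nabla u|^2\Bigr)
&\le\int\Bigl((\partial_1P_1)^2-\frac12|\nabla P_1|^2-\frac12P_1^2\Bigr)+\mathcal R\notag\\
&=\int f_1\,x_1\partial_1P_1+\mathcal R.\label{vir}
\end{align}

{\it Step 2. Pairs of intervals.} Let $\sum_S$ denote summation over the short intervals $S$ of level $s$ on the line through $(0,x')$, followed by integration in $s$ and $x'$. Thus $\int f_1\varphi=\sum_S\int_S\varphi\,dx_1$. Let $c_S$ be the first coordinate of the midpoint of $S$. Since $\partial_1G$ is odd and integrable, Fubini's theorem gives
\[
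\sum_Sc_S\int_S\partial_1P_1=\frac12\sum_S\sum_{S'}(c_S-c_{S'})\int_S\int_{S'}\partial_1G(x-y)\,dy_1dx_1\le0.
\]
Indeed, the double integral is the derivative, at the point $c_S-c_{S'}$, of a convolution of three even functions which are nonincreasing on $(0,\infty)$. Such a convolution has the same two properties. It follows that
\[
\int f_1\,x_1\partial_1P_1\le\mathcal T(P_1),\qquad
\mathcal T(\varphi):=\sum_S\int_S(x_1-c_S)\partial_1\varphi=\sum_S\int_S(\varphi_S-\varphi),
\]
where $\varphi_S$ is the mean of the values of $\varphi$ at the two endpoints of $S$.

{\it Step 3. Conclusion.} We have $P_1=v+z-P_2$. By \eqref{basic} and \eqref{long},
\[
-\mathcal T(P_2)\le\int f_1P_2=\int f_2P_1\le\mathcal R,\qquad
\mathcal T(z)\le\ell\int f|\partial_1z|\le C\ell\|P\|_{H^1}\|z\|_{H^2}\le\mathcal R.
\]
At the endpoints of an interval $S$ of level $s$ we have $f=s$. So $v_S\le(\sigma(x)+C\eps)s^{1/p}$ for $x\in S$. Integrating over $0<s<f(x)$ and using \eqref{long}, we get
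\[
\mathcal T(v)\le\frac p{p+1}\int(\sigma+C\eps)f^{1+1/p}-\int fv+\int f_2v\le-\frac1{p+1}\int fv+\mathcal R.
\]
Since $fv=\chi^2bu^{p+1}$, the lemma follows from \eqref{vir}.
\end{proof}

\begin{lemma}\label{radstress}
Let $u$ be a solution in $B_1\times(-L,0)$ and put $\Pi=(x\cdot\nabla u)^2-|x|^2\cE$. There are $C,K$, depending only on $N,p,a$, such that at each time, and for all $R,\eps>0$ with $R+\eps<1$,
\[
\int(R^2-|x|^2)_+\Pi\le C\int_{B_{R+\eps}}\bigl(\eps(\cM+u_t^2)+\eps^{-K}u^2\bigr).
\]
\end{lemma}

\begin{proof}
With $K$ from Lemma \ref{stress}, let $r=\eps^{K+1}/(1+|a|)$, $\chi_z(x)=r^{-N/2}\chi((x-z)/r)$ and
\[
A(z)=(R^2-|z|^2)_+\int\chi_z^2\bigl((z\cdot\nabla u)^2-|z|^2\cE\bigr)\,dx.
\]
Since $\int\chi_z^2(x)\,dz=1$, the left-hand side is at most $\int A(z)\,dz+Cr\int_{B_{R+r}}\cM$. If $|z|\le\eps$, then $A(z)\le C\eps r^{-N}\int_{B_r(z)}\cM$. If $\eps<|z|<R$, we apply Lemma \ref{stress} to $u(z+ry)$, with $b=r^2|z+ry|^a$ and $h=r^2u_t$, and obtain
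\[
A(z)\le Cr^{-N}\int_{B_r(z)}\bigl(\eps\cM+\eps^{-K}(r^2u_t^2+r^{-2}u^2)\bigr).
\]
Integration in $z$ gives the result, with a larger $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}(i)]
Let $j=3K+3$, with $K$ from Lemma \ref{radstress}. Fix $k>j$ such that
\begin{equation}\label{k}
(k-j)(p+1)\ge2(k-1)+j|a|.
\end{equation}
For $-L/2\le t<0$ set
\[
\tau=1+2t/L,\qquad d=(\tau-|x|^2)_+,\qquad H(t)=\int d^k\cE\,dx.
\]
Note that $0\le d<1$ and $H(-L/2)=0$.

{\it Step 1. A differential inequality.} We have
\[
H'=\frac{2k}L\int d^{k-1}\cE-\int d^ku_t^2+2k\int d^{k-1}u_t\,x\cdot\nabla u.
\]
Choose $q$ with $\frac{N-2}2<q<\frac{N+a}{p+1}$. Multiplying \eqref{eq} by $d^{k-1}(x\cdot\nabla u+qu)$ gives
\begin{align*}
\int d^{k-1}u_t(x\cdot\nabla u+qu)={}&-\int d^{k-1}\Bigl[\Bigl(q-\frac{N-2}2\Bigr)|\nabla u|^2+\Bigl(\frac{N+a}{p+1}-q\Bigr)|x|^au^{p+1}\Bigr]\\
&+\frac q2\int u^2\Delta(d^{k-1})+2(k-1)\int d^{k-2}\Pi.
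\end{align*}
To estimate the last term, write $d^{k-2}=(k-2)(k-3)\int_0^\tau\lambda^{k-4}(d-\lambda)_+\,d\lambda$. Apply Lemma \ref{radstress} with $R^2=\tau-\lambda$ and $\eps=\theta\lambda^3$, where $0<\theta\le1/6$. Since $d\ge\lambda/2$ on $B_{R+\eps}$, we obtain
\[
\int d^{k-2}\Pi\le C\theta\int d^k(\cM+u_t^2)+C\theta^{-K}\int d^{k-j}u^2.
\]
We now fix $\theta$ small and $L\ge4$ large. By Young's inequality,
\begin{equation}\label{Hineq}
H'+\frac12\int d^ku_t^2+c\int d^{k-1}\cM\le C\int d^{k-j}u^2.
\end{equation}
Multiplying \eqref{eq} by $d^ku$, we also get
\begin{equation}\label{Hlow}
-(p+1)H\le\int d^k\bigl(|x|^au^{p+1}-|\nabla u|^2\bigr)\le\int d^ku|u_t|+C\int d^{k-2}u^2.
\end{equation}

{\it Step 2. Interpolation.} We claim that, for some $n\ge1$ and all $M\ge1$,
\begin{equation}\label{interp}
M\int d^{k-j}u^2\le\int d^{k-1}\cM+CM^n.
\end{equation}
Let $\delta^2=c_0\tau^j/M$ with $c_0\le1/8$. Then $\tau/2\le d\le\tau$ on $B_{2\delta}$. If $c_0$ is small, the Poincar\'e inequality $\int_{B_\delta}u^2\le C\delta^2\int_{B_{2\delta}}|\nabla u|^2+C\int_{B_{2\delta}\setminus B_\delta}u^2$ yields
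\[
M\int d^{k-j}u^2\le\int d^{k-1}|\nabla u|^2+CM\int_{|x|>\delta}d^{k-j}u^2.
\]
For $\delta<|x|<1$ we have $|x|^a\ge c(d^j/M)^{|a|/2}$. By Young's inequality and \eqref{k}, it follows that $CMd^{k-j}u^2\le d^{k-1}|x|^au^{p+1}+C'M^n$ there. This proves \eqref{interp}.

{\it Step 3.} Let $t_0\in(-1,0)$ and $\eta=(t_0-t)^{2n}$. On $(-L/2,t_0)$, \eqref{Hineq} and \eqref{Hlow} give
\[
(\eta H)'\le\eta\Bigl(-\frac14\int d^ku_t^2-c\int d^{k-1}\cM+\frac C{(t_0-t)^2}\int d^{k-j}u^2\Bigr).
\]
Using \eqref{interp} with $M$ a large multiple of $(t_0-t)^{-2}$, we arrive at
\[
(\eta H)'+c\,\eta\int d^k(u_t^2+\cM+u^2)\le C.
\]
The function $\eta H$ vanishes at $-L/2$ and at $t_0$, and $d\ge1/4$ on $B_{1/2}\times(-1,0)$. It remains to integrate and let $t_0\to0$.
\end{proof}

As in \cite{GWY}, assertion (i) implies Theorem A, here for all $a$ and $N$. Indeed, if $u$ is entire, we apply it to $R^{2\beta}u(Rx,R^2(t+\frac12))$ and find
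\[
\int_{|t|<R^2/4}\int_{B_{R/2}}(u_t^2+R^{-2}\cM)\le CR^{-\gamma}.
\]
Letting $R\to\infty$ gives first $u_t=0$ and then $\cM=0$.

\begin{proof}[Proof of Theorem \ref{th3}(ii)]
Let $M=\min\{u^{1/(2\beta)},(|x|^au^{p-1})^{1/2}\}$, with $M=u^{1/(2\beta)}$ at $x=0$. This function scales like an inverse length, and $M\le A$ if and only if $u\le\max\{A^{2\beta},A^{2/(p-1)}|x|^\nu\}$. It suffices to bound the product of $M$ and the parabolic distance to the full boundary of the cylinder.

Suppose that no universal bound exists. By the doubling lemma \cite[Lemma 5.1]{PQSa}, followed by scaling and a time shift, there are solutions $u_i$ and points $x_i$ such that $M_i(x_i,0)=1$, and $u_i$ is defined and satisfies $M_i\le2$ for $|x-x_i|+|t|^{1/2}\le i$. If $(x_i)$ has a bounded subsequence, then by Lemma \ref{reg} a subsequence of $(u_i)$ converges to a nontrivial entire solution. Otherwise, the functions $|x_i|^{-\nu}u_i(x_i+x,t)$ are locally uniformly bounded and equal to $1$ at $(0,0)$ for large $i$. A subsequence converges to a nontrivial entire solution of $v_t-\Delta v=v^p$. Since $p<p_S(a)\le p_S(0)$, both cases contradict Theorem A.
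\end{proof}

\section{Liouville-type theorem}
Let $p<p_S(a)$, with $a$ of either sign, and let $u$ be an ancient solution. Set
\[
w(y,s)=(-t)^\beta u(x,t),\qquad y=x/\sqrt{-t},\qquad s=-\log(-t),\qquad \rho=e^{-|y|^2/4}.
\]
From now on $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2_\rho=L^2(\R^N,\rho\,dy)$, and $H^1_\rho$ is the corresponding Sobolev space. We have
\begin{equation}\label{weq}
w_s=\Delta w-\tfrac12y\cdot\nabla w-\beta w+|y|^aw^p\qquad\text{in }\R^N\times\R.
\end{equation}
Expanding $\int|\nabla(\varphi\rho^{1/2})|^2\ge0$ gives the well-known inequality
\begin{equation}\label{hardy}
\int|\nabla\varphi|^2\rho\ge\int\Bigl(\frac{|y|^2}{16}-\frac N4\Bigr)\varphi^2\rho,\qquad\varphi\in H^1_\rho.
\end{equation}
The energy of $w$ is
\[
E(s)=\int\Bigl(\frac12|\nabla w|^2+\frac\beta2w^2-\frac{|y|^aw^{p+1}}{p+1}\Bigr)\rho.
\]

\begin{lemma}\label{energy}
For every $l\ge0$,
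\begin{equation}\label{moments}
\sup_{\sigma\in\R}\int_\sigma^{\sigma+1}\!\!\int(1+|y|)^l\bigl(w_s^2+|\nabla w|^2+w^2+|y|^aw^{p+1}\bigr)\rho\,dy\,ds<\infty.
\end{equation}
After modification on a null set, $E$ is bounded and absolutely continuous, with $E'=-\|w_s\|^2$. Put $D=|\nabla w|^2+\beta w^2-|y|^aw^{p+1}$ and $\Xi=(p+1)y\cdot\nabla w+(N+a-\frac12|y|^2)w$. Then, for almost every $s$,
\begin{align}
-\langle w_s,w\rangle&=\int D\rho,\label{id1}\\
-\langle w_s,|y|^2w\rangle&=\int\bigl(|y|^2D+2w\,y\cdot\nabla w\bigr)\rho,\label{id2}\\
-\langle w_s,\Xi\rangle&=\int\Bigl(\frac{p-1}4(2\gamma+|y|^2)|\nabla w|^2+\frac a2w\,y\cdot\nabla w+a\beta w^2\Bigr)\rho.\label{poho}
\end{align}
\end{lemma}

\begin{proof}
Theorem \ref{th3}(i), applied to $R^{2\beta}u(Rx,R^2t)$, shows that
\[
\int_{-1}^{-1/e}\int_{B_{R/2}}(u_t^2+\cM+u^2)\le CR^{n'},\qquad R\ge1,
\]
with $C,n'$ independent of $u$. This bounds the integral in \eqref{moments} for $\sigma=0$, and hence for all $\sigma$ by scaling. Thanks to \eqref{moments}, cut-off functions can be removed in the following computations.

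Multiplying \eqref{weq} by $w_s\rho$ gives $E'=-\|w_s\|^2$. Since $E$ is monotone and $\int_\sigma^{\sigma+1}|E|\le C$, it is bounded. The multipliers $w\rho$ and $|y|^2w\rho$ give \eqref{id1} and \eqref{id2}. The multiplier $(y\cdot\nabla w)\rho$ gives
\begin{align*}
\langle w_s,y\cdot\nabla w\rangle=\int\Bigl[&\Bigl(\frac{N-2}2-\frac{|y|^2}4\Bigr)|\nabla w|^2-\beta w\,y\cdot\nabla w\\
&-\Bigl(N+a-\frac{|y|^2}2\Bigr)\frac{|y|^aw^{p+1}}{p+1}\Bigr]\rho.
\end{align*}
In the combination $-\langle w_s,\Xi\rangle$ of these three identities, the terms containing $w^{p+1}$ cancel. We obtain \eqref{poho} by using $(p-1)\beta-1=a/2$ and
\begin{equation}\label{id0}
\int\Bigl(N-\frac{|y|^2}2\Bigr)w^2\rho=-2\int w\,(y\cdot\nabla w)\,\rho.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $a>0$ and $p<p_S(a)$. The quadratic form $\frac{p-1}4X^2+\frac a2XY+a\beta Y^2$ is positive definite, because its discriminant equals $\frac{a^2}4-\frac{a(2+a)}2<0$. As $\gamma>0$, the right-hand side of \eqref{poho} is at least $cQ$, where
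\[
Q=\int\bigl((1+|y|^2)|\nabla w|^2+w^2\bigr)\rho.
\]
Applying \eqref{hardy} to $w$ and to $|y|w$, we get $\|\Xi\|^2\le CQ$. Hence $Q\le C\|w_s\|^2$. By \eqref{id1},
\[
|E|\le CQ+\|w\|\,\|w_s\|\le C\|w_s\|^2=-CE'.
\]
Since $E$ is bounded, it follows that $E\in L^1(\R)$. Being monotone, $E$ vanishes identically. Therefore $w_s=0$, $Q=0$ and $u\equiv0$.

If $p\ge p_S(a)$, there is a positive bounded steady state (see \cite[Remark 1.1(a)]{Ph13}). If $a=0$, take $((p-1)(1-t))^{-1/(p-1)}$. If $a<0$ and $p<p_S(a)$, take $U_1$, with the profile $W$ of Lemma \ref{radial} below.
\end{proof}

\section{Self-similar solutions}
In this section and the next one, $a<0$ and $p<p_S(a)$. Note that $(p-1)\beta<1$. By Theorem \ref{th3}(ii), every ancient solution satisfies
\begin{equation}\label{typeI}
w\le C(1+|y|)^\nu,\qquad V:=|y|^aw^{p-1}\le C(1+|y|^a).
\end{equation}
In particular, \eqref{typeI} and Lemma \ref{energy} apply to every profile. We write $r=|y|$ and
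\[
\cL=\cL_w=\Delta-\tfrac12y\cdot\nabla-\beta+pV.
\]
By \eqref{hardy} and Rellich's theorem, $H^1_\rho$ is compactly embedded in $L^2((1+|y|^a)\rho\,dy)$. Thus $\cL$ defines a self-adjoint operator in $L^2_\rho$ with compact resolvent, and
\begin{equation}\label{garding}
\langle\cL\varphi,\varphi\rangle\le-\tfrac12\|\varphi\|_{H^1_\rho}^2+C\|\varphi\|^2.
\end{equation}

For a profile $w$, let $U(x,t)=(-t)^{-\beta}w(x/\sqrt{-t})$ and
\[
\psi=U_t(\cdot,-1)=\beta w+\tfrac12y\cdot\nabla w,\qquad Y=\bigl(U_{tt}-pU_t^2/U\bigr)(\cdot,-1).
\]
By Lemma \ref{reg}, $w,\psi,Y$ are continuous and belong to $H^1_{loc}$. The Harnack and Schauder estimates on balls of radius $1/(2r)$ give $|D^iw|\le Cr^iw$ for $r\ge1$ and $i\le3$. Hence $w,\psi,Y\in H^1_\rho$. Differentiating \eqref{eq} in time, we find
\[
(\partial_t-\Delta-p|x|^aU^{p-1})\bigl(U_{tt}-pU_t^2/U\bigr)=2pU|\nabla(U_t/U)|^2,
\]
and therefore
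\begin{equation}\label{Lid}
\cL w=(p-1)Vw,\qquad \cL\psi=\psi,\qquad (2-\cL)Y=2pw|\nabla(\psi/w)|^2.
\end{equation}

\begin{lemma}\label{mono}
Every profile satisfies $\psi>0$ and $Y>0$. Along each ray from the origin, $V$ is nonincreasing and $\psi/(Vw)$ is strictly increasing.
\end{lemma}

\begin{proof}
{\it Step 1. Positivity of $\psi$.} We use the method of moving planes on the cylinder (cf.\ \cite{CGS}). The function $v(\tau,\theta)=r^{2\beta}w(r\theta)$, $\tau=\log r$, satisfies $v_\tau=2r^{2\beta}\psi$ and
\[
v_{\tau\tau}+\Delta_\theta v-k(\tau)v_\tau+2\beta(\gamma-2\beta)v+v^p=0,\qquad k(\tau)=\gamma+\tfrac12e^{2\tau}>0.
\]
For $\tau\le\lambda$, the function $z_\lambda=v(2\lambda-\tau,\theta)-v(\tau,\theta)$ solves
\begin{equation}\label{mp}
z_{\tau\tau}+\Delta_\theta z+k(2\lambda-\tau)z_\tau+bz=-\bigl(k(\tau)+k(2\lambda-\tau)\bigr)v_\tau.
\end{equation}
Here $b$ is locally bounded, and $b\le\gamma^2/4+pv^{p-1}$ wherever $z_\lambda<0$.

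Let $\sigma=1+a/2$ and $\Phi=e^{-\gamma\tau/2}(1-e^{\sigma\tau})$. For $\tau<0$ we have $\Phi>0$, $\Phi'<0$, $v^{p-1}\le Ce^{2\sigma\tau}$ and
\[
\Phi''+\gamma\Phi'+\tfrac14\gamma^2\Phi=-\sigma^2e^{(\sigma-\gamma/2)\tau}.
\]
Also $\psi(0)=\beta w(0)>0$. So there is $\tau_0<0$, independent of $\lambda$, such that for $\tau\le\tau_0$ we have $v_\tau>0$, and $\Phi''+k(2\lambda-\tau)\Phi'+b\Phi<0$ wherever $z_\lambda<0$. Thus $z_\lambda/\Phi$ has no negative interior minimum in this region. Moreover $z_\lambda/\Phi\ge-v/\Phi\to0$ as $\tau\to-\infty$. Hence, for $\tau_1\le\min\{\tau_0,\lambda\}$,
\begin{equation}\label{mp2}
z_\lambda(\tau_1,\cdot)\ge0\quad\Longrightarrow\quad z_\lambda\ge0\ \text{ for }\tau\le\tau_1.
\end{equation}
In particular $\lambda^*:=\sup\{\mu:z_\lambda\ge0\text{ for all }\lambda\le\mu\}\ge\tau_0$.

For each finite $\lambda\le\lambda^*$ we have $v_\tau\ge0$ for $\tau\le\lambda$. The right-hand side of \eqref{mp} is then nonpositive and not identically zero. By the strong maximum principle and Hopf's lemma, $z_\lambda>0$ for $\tau<\lambda$ and $v_\tau(\lambda,\cdot)>0$. If $\lambda^*$ were finite, compactness would give $z_\lambda\ge0$ for $\tau_0-1\le\tau\le\lambda$ and all $\lambda$ close to $\lambda^*$. In view of \eqref{mp2}, this contradicts the definition of $\lambda^*$. So $\lambda^*=\infty$ and $\psi>0$.

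{\it Step 2. Positivity of $Y$.} Since $\psi$ is a positive eigenfunction, the largest eigenvalue of $\cL$ is $1$. Testing the last equation in \eqref{Lid} with $Y_-$ gives $Y\ge0$. As $Y(0)=\beta(1-(p-1)\beta)w(0)>0$, the strong maximum principle gives $Y>0$.

Thus, for fixed $x\ne0$, the function $U_t/(|x|^aU^p)=(\psi/(Vw))(x/\sqrt{-t})$ is strictly increasing in $t$. Equivalently, $U^{1-p}$ is a strictly concave function of $-t\in(0,\infty)$. As it is positive, $U^{1-p}/(-t)=|x|^a/V(x/\sqrt{-t})$ is nonincreasing in $-t$. The last two assertions follow.
\end{proof}

The next lemma is the main step towards Theorem \ref{th2}(ii). The profile is not assumed to be radial or bounded.

\begin{lemma}\label{odd}
If $C_N$ is large enough and \eqref{large} holds, then there is $c>0$ such that
\[
\langle\cL_w\varphi,\varphi\rangle\le-c\|\varphi\|^2
\]
for every profile $w$ and every $\varphi\in H^1_\rho$ which vanishes on a hyperplane through the origin.
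\end{lemma}

\begin{proof}
In this proof all constants depend only on $N$. If $C_N\ge4$, then \eqref{large} implies $p<3$ and $\nu\ge C_N/4$. We may therefore assume that $\nu$ is large, so that $p-1\le2/\nu$ is small. Put
\[
\phi=\log w,\qquad h=|\nabla\phi|^2,\qquad Z=V-\beta,\qquad\Lambda=|a|\beta.
\]

{\it Step 1. A gradient estimate.} Following the method of Li and Yau \cite{LY}, we show that
\begin{equation}\label{grad}
\Gamma:=h+2Z\le C\ell,\qquad\text{where }\ell=r^{-2}+r^2+\Lambda.
\end{equation}
We have $-\Delta\phi=h+Z-\frac12y\cdot\nabla\phi$. With $\mathcal A=\Delta+(2\nabla\phi-\frac y2)\cdot\nabla$, it follows that for $y\neq0$
\begin{align*}
\mathcal Ah&=2|D^2\phi|^2+h-2V\bigl((p-1)h+a\phi_r/r\bigr),\\
\mathcal AV&\ge V\mathcal A\log V=V\Bigl((p-1)(h-Z)+a\Bigl(\frac{N-2}{r^2}+\frac{2\phi_r}r-\frac12\Bigr)\Bigr).
\end{align*}
Hence
\[
\mathcal A\Gamma\ge\tfrac2N(\Delta\phi)^2-2(p-1)VZ-2|a|V\bigl(Nr^{-2}+\sqrt h/r\bigr).
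\]
At a point where $\Gamma>0$, put $M=h+\Gamma=2(h+Z)$. Then $h\le M$, $Z\le M$ and
\[
(\Delta\phi)^2\ge\tfrac18M^2-\tfrac14r^2M,\qquad (p-1)V\le1+(p-1)M,\qquad |a|V\le\Lambda+2M.
\]
If $p-1\le1/(16N)$, Young's inequality gives $\mathcal A\Gamma\ge cM^2-C\ell^2$ at such a point.

Given $y_0\ne0$, take $\zeta\in C_c^\infty(B_{|y_0|/2}(y_0))$ with $0\le\zeta\le\zeta(y_0)=1$ and $|\nabla\zeta|^2+|\Delta\zeta|\le C|y_0|^{-2}$. At a positive maximum of $\zeta^2\Gamma$ we have $\zeta^2\mathcal A\Gamma\le C\Gamma(\ell+\zeta\sqrt{h\ell})$. So $X=\zeta^2M$ satisfies $X^2\le C(\ell^2+X\ell+X^{3/2}\ell^{1/2})$ there, that is, $X\le C\ell$. This proves \eqref{grad}.

{\it Step 2.} We claim that
\begin{equation}\label{Zbound}
Z\le C(r^{-2}+1)-\Lambda/4\qquad\text{in }\R^N\setminus\{0\}.
\end{equation}
Let $r_0=\Lambda^{-1/2}$, and let $K_0>1$ be a constant to be chosen. If $K_0r_0>1$, then \eqref{Zbound} follows from \eqref{grad} for $r\le1$, and from Lemma \ref{mono} for $r>1$.

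Let $K_0r_0\le1$. For the same reasons, it suffices to show that $Z\le-\Lambda/4$ on the sphere $r=K_0r_0$. If this fails on some ray, Lemma \ref{mono} gives $Z>-\Lambda/4\ge-\beta/2$ on the segment $r_0\le r\le K_0r_0$ of that ray. On this segment, \eqref{grad} gives $Z\le C\Lambda$ and $r|\nabla\phi|\le CK_0$, with $C$ independent of $K_0$. If $\nu\ge2CK_0$, then
\[
rZ_r=-|a|V(1-r\phi_r/\nu)\le-\Lambda/4
\]
there. Integrating, we get $-\Lambda/4<\Lambda(C-\frac14\log K_0)$, which is false for large $K_0$.

{\it Step 3. A lower bound for $w$.} Let $\lambda=1+\Lambda$ and
\[
S=\{y\ne0:\ \lambda r^2\le K,\ Z\ge-N\lambda\}.
\]
By \eqref{Zbound}, and since $K/\lambda+\lambda\ge2\sqrt K$, we can fix $K$ so large that
\begin{equation}\label{pot}
\frac{r^2}{16}-\frac N4-Z\ge\frac\lambda{16}-Cr^{-2}1_S,\qquad Z\le C(\lambda+r^{-2}1_S).
\end{equation}
We claim that
\begin{equation}\label{lower}
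w(y)\ge c\,w(y_1)\qquad\text{whenever }y_1\in S\text{ and }|y|\le r_1:=|y_1|.
\end{equation}
Let $\omega(\xi)=w(r_1\xi)/w(y_1)$, $\xi_1=y_1/r_1$, $\log_-\omega=\max\{0,-\log\omega\}$ and $V_1=\min\{V(y_1),\beta\}$. For $|\xi|\le4$,
\[
V(r_1\xi)\ge V_1\exp\bigl(-|a|\log4-(p-1)\log_-\omega\bigr)\ge V_1-\Lambda\log4-\log_-\omega.
\]
As $y_1\in S$, this gives $-r_1^2Z(r_1\xi)\le C(1+\log_-\omega)$. By \eqref{grad}, $|\nabla\log\omega|^2\le C(1+\log_-\omega)$ in $B_{1/2}(\xi_1)$. So $\omega\ge1/2$ in $\overline B_\delta(\xi_1)$ for some $\delta=\delta(N)>0$. Furthermore,
\[
\Delta\omega-\tfrac12r_1^2\,\xi\cdot\nabla\omega\le C\omega(1+\log_-\omega)\qquad\text{weakly in }B_3(\xi_1),
\]
and the right-hand side is an increasing function of $\omega$. For $k=k(N)$ large, the function $\frac12(1-|\xi-\xi_1|/3)^k$ satisfies the reverse inequality in $\delta<|\xi-\xi_1|<3$. By comparison, $\omega\ge3^{-k}/2$ in $B_2(\xi_1)$, which proves \eqref{lower}.

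{\it Step 4. Conclusion.} By density, we may assume that $\varphi$ is smooth and compactly supported outside the hyperplane. Put $\eta=\varphi/w$. By \eqref{prof},
\[
Q_0:=\int(|\nabla\varphi|^2-Z\varphi^2)\rho=\int w^2|\nabla\eta|^2\rho.
\]
For every $R>0$ we have $\int_{B_R}r^{-2}\eta^2\le C\int_{B_R}|\nabla\eta|^2$. This is Hardy's inequality if $N=1$, and it follows from Poincar\'e's inequality on half-spheres if $N\ge2$. For $\mu>0$, apply it in the smallest ball centred at $0$ which contains $S\cap\{w^2>\mu\}$. By \eqref{lower}, that ball lies in $\{w^2\ge c^2\mu,\ r^2\le K\}$. Integrating in $\mu$, we obtain
\[
\int_Sr^{-2}\varphi^2\rho\le CQ_0.
\]
Together with \eqref{hardy} and \eqref{pot}, this gives $\int(\lambda+r^{-2}1_S)\varphi^2\rho\le CQ_0$. Finally, by \eqref{pot},
\[
(p-1)V=(\Lambda+|a|Z)/\nu\le C\nu^{-1}(\lambda+r^{-2}1_S).
\]
For $\nu$ large we conclude that $\langle\cL\varphi,\varphi\rangle=-Q_0+(p-1)\int V\varphi^2\rho\le-\frac12Q_0\le-c\|\varphi\|^2$.
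\end{proof}

We also need an auxiliary fact on radial profiles. The existence part goes back to \cite{FT}. The passage from spectral information to uniqueness follows the scheme of \cite{Kw}.

\begin{lemma}\label{radial}
There is exactly one radial profile $W$. It is decreasing, and all eigenvalues of $\cL_W$ on radial functions are negative, except for the simple eigenvalue $1$.
\end{lemma}

\begin{proof}
{\it Step 1.} Let $w$ be a radial profile. Then $\Delta w=r^aw^p(\Theta-1)$, where $\Theta=\psi/(Vw)$ is strictly increasing. Suppose that $w'(r_1)\ge0$ for some $r_1>0$. Then $\Theta(r_1)>1$, so $w'\ge0$ and $\Delta w\ge cr^aw$ for $r\ge r_1$. Repeated integration gives $w\ge c_ir^{i(2+a)}$ at infinity for every $i$, contrary to \eqref{typeI}. Hence $w'<0$.

Let $m=r^{N-1}\rho$. By \eqref{Lid},
\[
mw^2(\psi/w)'=\int_0^r\bigl(1-(p-1)V\bigr)w\psi\,m\,dr.
\]
The integral over $(0,\infty)$ vanishes because $\cL$ is symmetric, and $V$ is strictly decreasing. So $\psi/w$ is strictly decreasing.

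Let $\varphi$ be the second radial eigenfunction, with eigenvalue $\mu$. It is orthogonal to $\psi$ and changes sign exactly once, say from positive to negative. Since $Vw/\psi$ decreases and $w/\psi$ increases, we have $\langle\varphi,Vw\rangle>0>\langle\varphi,w\rangle$. But $\mu\langle\varphi,w\rangle=(p-1)\langle\varphi,Vw\rangle$. Hence $\mu<0$.

{\it Step 2.} For $\alpha>0$ let $w_\alpha$ solve
\[
(mw')'=m(\beta w-r^a|w|^p),\qquad w(0)=\alpha,\qquad (mw')(0)=0.
\]
Since $a>-\min\{2,N\}$, the corresponding integral equation has a unique local solution, of class $C^1$ in $\alpha$. Also $w_\alpha'<0$ for small $r>0$, locally uniformly in $\alpha$. Let $\mathcal P$ be the set of $\alpha$ such that $w_\alpha'$ takes a positive value before $w_\alpha$ vanishes. Let $\mathcal N$ be the set of $\alpha\notin\mathcal P$ such that $w_\alpha$ vanishes somewhere. By Step 1, the remaining set $\mathcal G$ corresponds exactly to the radial profiles.

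Clearly $\mathcal P$ is open. At a point where $w>0$ and $w'=w''=0$, we have $w'''=-ar^{a-1}w^p>0$. So for $\alpha\in\mathcal N$ we have $w_\alpha'<0$ up to and including the first zero, and $\mathcal N$ is open too.

As $\alpha\to0$, $w_\alpha/\alpha$ tends to an increasing solution of $(mw')'=\beta mw$. As $\alpha\to\infty$, $\alpha^{-1}w_\alpha(\alpha^{-1/(2\beta)}r)$ tends to a decreasing radial solution of $\Delta w+r^a|w|^p=0$, which changes sign by Theorem A. So small $\alpha$ lie in $\mathcal P$, large $\alpha$ lie in $\mathcal N$, and $\mathcal G\neq\emptyset$.

{\it Step 3.} Let $\alpha_0\in\mathcal G$ and $\varphi=\partial_\alpha w_\alpha|_{\alpha=\alpha_0}$, so that $\cL\varphi=0$ and $\varphi(0)=1$. By Step 1 and Sturm's theorem, $\varphi$ has exactly one zero. It is unbounded, since $0$ is not a radial eigenvalue. Hence there is $R$ with
\[
\varphi(R)<0,\qquad\varphi'(R)<0,\qquad pR^a(2\alpha_0)^{p-1}<\beta.
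\]
For $\alpha\ne\alpha_0$ close to $\alpha_0$, the function $w_\alpha$ is positive and decreasing on $[0,R]$, and $z=(w_\alpha-w_{\alpha_0})/(\alpha-\alpha_0)$ satisfies $z(R)<0$ and $z'(R)<0$. For $r\ge R$, and as long as $0<w_\alpha<2\alpha_0$, we have $(mz')'=mbz$ with $b>0$, and therefore $mz'\le-c<0$. So $w_\alpha$ must leave $(0,2\alpha_0)$. If $\alpha>\alpha_0$, it decreases to $0$ and $\alpha\in\mathcal N$. If $\alpha<\alpha_0$, it reaches $2\alpha_0$ and $\alpha\in\mathcal P$.

Thus $\mathcal G$ is closed and discrete in $(0,\infty)$. The interval between two consecutive points of $\mathcal G$ would be covered by the disjoint open sets $\mathcal N$ and $\mathcal P$, and would meet both. So $\mathcal G$ is a single point.
\end{proof}

\section{Ancient solutions and blow-up profiles}
The compact embedding noted in Section 4 has the following consequence. If $|b_i|\le C(1+|y|^a)$ and $b_i\to0$ almost everywhere, then
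\begin{equation}\label{pert}
\sup\Bigl\{\int|b_i|\varphi^2\rho:\ \|\varphi\|_{H^1_\rho}\le1\Bigr\}\to0.
\end{equation}

\begin{lemma}\label{limit}
Let $u$ be a nontrivial ancient solution. Every sequence $s_i\to-\infty$ has a subsequence along which $w(y,s_i+s)$ converges to a profile, locally uniformly in $(y,s)$.
\end{lemma}

\begin{proof}
By \eqref{typeI} and Lemma \ref{reg}, a subsequence converges to a solution $w_\infty$ of \eqref{weq}. It is stationary, because $\int_\R\|w_s\|^2ds<\infty$. So it is either a profile or zero. By \eqref{id1},
\[
2E=\frac{p-1}{p+1}\int|y|^aw^{p+1}\rho-\langle w,w_s\rangle.
\]
Integrating over unit intervals, we see that $E(+\infty)\ge0$, and that $E(-\infty)=0$ if $w_\infty=0$. In that case $E$ is constant, so $w_s=0$ and $w=w_\infty=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(i)]
The function $\zeta=(-t)^{\beta+1}u_t=w_s+\beta w+\frac12y\cdot\nabla w$ solves $\zeta_s=\cL_{w(s)}\zeta-\zeta$, and $\int_\sigma^{\sigma+1}\|\zeta\|^2ds\le C$ by \eqref{moments}. By \eqref{hardy} and \eqref{typeI}, we can fix $R$ such that $\langle\cL_{w(s)}\varphi,\varphi\rangle\le0$ for all $s$ whenever $\varphi=0$ in $B_R$.

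By Lemma \ref{reg}, the convergence in Lemma \ref{limit} implies locally uniform convergence of $\zeta$ to the corresponding function $\psi$, which is positive. So there is $s_0$ such that $\zeta>0$ in $B_R$ for $s\le s_0$. For such $s$ we get $\frac d{ds}\|\zeta_-\|^2\le-2\|\zeta_-\|^2$. This is compatible with the above bound only if $\zeta_-=0$ for $s\le s_0$. By \eqref{garding} and Gronwall's lemma, $\zeta_-=0$ for all $s$. The strong maximum principle gives $u_t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
Let $u$ be a nontrivial ancient solution.

{\it Step 1. Symmetry.} By Lemmas \ref{odd} and \ref{limit}, \eqref{garding} and \eqref{pert}, there are $c>0$ and $s_0$ such that $\langle\cL_{w(s)}\varphi,\varphi\rangle\le-c\|\varphi\|^2$ for all $s\le s_0$ and all $\varphi$ vanishing on a hyperplane through the origin. Let $\tilde w$ be the reflection of $w$ in such a hyperplane, and let $z=(w-\tilde w)_+$. Since $w^p-\tilde w^p\le pw^{p-1}(w-\tilde w)$, we have
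\[
\frac12\frac d{ds}\|z\|^2\le\langle\cL_{w(s)}z,z\rangle\le-c\|z\|^2,\qquad s\le s_0.
\]
As $\|z\|$ is bounded, $z=0$ for $s\le s_0$. Thus $w(s)$ is radial for $s\le s_0$. By Lemmas \ref{radial} and \ref{limit}, $w(s)\to W$ as $s\to-\infty$, locally uniformly and in $L^2_\rho$.

{\it Step 2. Choice of $T$.} We linearize at $W$, as is done in \cite{MZ} for $a=0$. Let $\cL=\cL_W$ and $\psi_0=\psi/\|\psi\|$. In similarity variables $U_T$ becomes $W_{Te^s}$, where
\[
W_\theta(y)=(1+\theta)^{-\beta}W\bigl(y/\sqrt{1+\theta}\bigr),\qquad\theta>-1.
\]
This family is strictly decreasing in $\theta$, because $\psi>0$. Fix a small $\eps>0$. If $s_1\le s_0$ is sufficiently negative, the intermediate value theorem gives $\theta\in(-\eps,\eps)$ with $\langle w(s_1)-W_\theta,\psi_0\rangle=0$. Put $T=\theta e^{-s_1}$ and
\[
z=w-W_{Te^s}=\alpha(s)\psi_0+z^\perp,\qquad\langle z^\perp,\psi_0\rangle=0.
\]
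Then $z_s=\cL z+bz$, where $|b|\le C(1+|y|^a)$ for $s\le s_1$. By \eqref{pert}, the form $\int|b|\varphi^2\rho$ is as small as we wish on $H^1_\rho$, uniformly for $s\le s_1$, provided that $\eps$ is small and $s_1$ is sufficiently negative. By Lemma \ref{radial} and \eqref{garding},
\[
\frac12\frac d{ds}\bigl(\|z^\perp\|^2-\alpha^2\bigr)=\langle\cL z^\perp,z^\perp\rangle-\alpha^2+\langle bz,z^\perp-\alpha\psi_0\rangle\le-c\|z\|_{H^1_\rho}^2
\]
for $s\le s_1$. The quantity $\|z^\perp\|^2-\alpha^2$ tends to $0$ as $s\to-\infty$ and is nonnegative at $s_1$. Hence $z=0$ for $s\le s_1$.

By Gronwall's lemma, $z=0$ as long as $1+Te^s>0$. That is, $u=U_T$ for $t<\min\{0,T\}$. Since $u(0,\cdot)$ is continuous on $(-\infty,0)$, we have $T\ge0$. Applying this result to a self-similar solution shows that $W$ is the only profile.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(iii)]
Let $W$ be the radial profile, $V=r^aW^{p-1}$ and $\cL=\cL_W$.

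{\it Step 1. A nonradial unstable mode.} Let $[f]$ denote the mean of $f$ with respect to $W^2\rho\,dy$. Put $\xi=-rW'/W\ge0$ and $X=[\xi]$. By \eqref{id0}, $[r^2]=2N-4X\le2N$. The Cauchy--Schwarz inequality gives $[\xi^2]\ge X^2$ and $[\xi^2/r^2]\ge X^2/(2N)$. Hence \eqref{poho} yields
\[
\frac{p-1}4\,\frac{\gamma+N}N\,X^2\le|a|\beta,\qquad\text{that is,}\qquad(p+1+a)X^2\le2N|a|\beta.
\]
By \eqref{id2}, $[r^2V]=[\xi^2]+\beta[r^2]-2X$. Therefore, using \eqref{small},
\begin{align*}
(p-1)[r^2V]-N&\ge(1+a)N-2(p+1+a)X\\
&\ge(1+a)N-\Bigl(8N|a|\frac{p+1}{p-1}\Bigr)^{1/2}\ge N\bigl(1+a-\sqrt{2/3}\bigr).
\end{align*}
Since $p<p_S(0)$, we have $N(p-1)<2(p+1)$. So $|a|<1/6$, and the last expression is positive. On the other hand, testing \eqref{prof} with $y_1^2W\rho$ gives
\[
\langle\cL(y_1W),y_1W\rangle=\int\bigl((p-1)Vy_1^2-1\bigr)W^2\rho=\frac{\|W\|^2}N\bigl((p-1)[r^2V]-N\bigr)>0.
\]
So $\cL$ has an eigenvalue $\mu>0$ with an eigenfunction $\varphi$ which is odd in $y_1$. It is continuous by elliptic regularity. Choose $R$ such that $pV<\beta$ outside $B_R$. Testing the equation of $\pm\varphi$ with $(\pm\varphi-\max_{\overline B_R}|\varphi|)_+$ shows that $\varphi$ is bounded.

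{\it Step 2. The unstable manifold.} Since $\|e^{t\Delta}|x|^a\|_\infty\le Ct^{a/2}$, the integral equation for $u_t-\Delta u=|x|^a|u|^p$ is locally well posed in the space $C_b$ of bounded continuous functions, with $C^1$ dependence on the data. For $w_0\in C_b$ close to $W$, let $u$ solve it with $u(\cdot,-1)=w_0$, and put
\[
\Phi(w_0)(y)=e^{-\beta}u(e^{-1/2}y,-e^{-1}).
\]
Then $\Phi$ is of class $C^1$, $\Phi(W)=W$ and $\Phi'(W)\varphi=e^\mu\varphi$.

The operator $\Phi'(W)$ is the sum of an operator of norm $e^{-\beta}<1$ and of a Duhamel term. The latter is compact, because it maps the unit ball to an equicontinuous family which tends uniformly to $0$ at infinity. So the spectrum of $\Phi'(W)$ outside the unit disc is finite, and it avoids some circle of radius $\kappa\in(1,e^\mu)$.

By the strong unstable manifold theorem (see \cite[Section 5]{HPS}), there is a local $C^1$ manifold through $W$, tangent to the spectral subspace for $\{|z|>\kappa\}$, each point of which has a backward $\Phi$-orbit converging to $W$. This subspace contains $\varphi$, so the manifold contains a nonradial function.

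Its backward orbit gives a nonradial function $u$ which solves the integral equation for $t\le-1$, with $\|u(t)\|_\infty\le C|t|^{-\beta}$. Letting $t'\to-\infty$ in $u(t)\ge e^{(t-t')\Delta}u(t')$ gives $u\ge0$, and then $u>0$. If $u$ were a time translate of a self-similar solution, its profile would be the limit $W$ of the orbit, and $u$ would be radial. So $u(x,t-1)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Shift time so that the final time is $0$, define $w$ as before, and put $g(s)=w(0,s)$. Let $s_i\to\infty$. By Theorem \ref{th3}(ii), Lemma \ref{reg} and Theorem \ref{th2}(ii), a subsequence of $w(y,s_i+s)$ converges locally uniformly, either to $0$ or to $W_{\theta e^s}(y)$ for some $\theta\ge0$. Along this subsequence, $g(s_i+s)$ converges in $C^1_{loc}$ to $0$ or to $(1+\theta e^s)^{-\beta}W(0)$, respectively.

Consequently $\limsup_{s\to\infty} g\le W(0)$. Moreover, $\limsup g'(s_i)<0$ whenever $g(s_i)\to l\in(0,W(0))$. So for large $s$ the function $g$ cannot cross such a level $l$ upwards, and it cannot converge to $l$. Therefore $g$ tends to $0$ or to $W(0)$. In the first case all the above limits are $0$, and in the second case they are all equal to $W$.
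\end{proof}

\appendix
\section{}
The following lemma justifies the computations made near the origin.

\begin{lemma}\label{reg}
Let $u$ be a solution of \eqref{eq}.

\smallskip\noindent
(i) The functions $u$ and $u_t$ are locally H\"older continuous, with interior bounds depending only on local bounds for $u$. Their gradients belong to $L^2_{loc}$, and $u_t$ is a weak solution of the linearized equation. If $u>0$, then $u_{tt}$ is continuous, $\nabla u_{tt}\in L^2_{loc}$, and the equation may be differentiated twice in time.

\smallskip\noindent
(ii) For each $t$ we have $u(\cdot,t)\in H^1_{loc}$. If $0\in\Omega$, then $|x||\nabla u|+|x|^N|\nabla u|^2\to0$ as $x\to0$. In particular, the origin produces no boundary term in the Pohozaev identities above.
\end{lemma}

\begin{proof}
We have $|x|^a\in L^q_{loc}\subset H^{-1}_{loc}$ for some $q>\max\{1,N/2\}$. Hence $u\in W^{2,1}_{q,loc}$ and $\nabla u\in L^2_{loc}$. The interior boundedness, H\"older and energy estimates of \cite[Chapter III]{LSU} hold for equations $z_t-\Delta z=bz+f$ with $|b|+|f|\le C|x|^a$. We apply them to $u$ and to its difference quotients in time, which are bounded in $L^q_{loc}$. If $u>0$, we repeat the argument with $u_t$ in place of $u$. This proves (i).

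For fixed $t$, we now have $|\Delta u|\le C(1+|x|^a)$ locally, so $u(\cdot,t)\in H^1_{loc}$. The interior gradient estimate in $B_{|x|/2}(x)$ gives
\[
|x||\nabla u(x,t)|\le C\,{\rm osc}_{B_{2|x|}}u(\cdot,t)+C(|x|^2+|x|^{2+a})\to0.
\]
This proves (ii) for $N\ge2$. If $N=1$, then $u_{xx}\in L^1_{loc}$, so $u_x$ is locally bounded.
\end{proof}

\end{document}
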